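\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Equiangular tight frames over roots of unity and their\\ asymptotic existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
If the signature matrix of an equiangular tight frame has integer eigenvalues $-a$ and $b$, then $a+b$ divides $a(a^2-1)$.
We prove an asymptotic converse, in the spirit of Wilson's theorem for block designs.
On every line of the $(a,b)$-plane that misses the origin, all but finitely many pairs satisfying this condition are realised by a signature matrix of roots of unity.
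When a suitable Hadamard matrix is available, the frame can be taken to be real.
\end{abstract}

\section{Introduction}

We write $I$ and $J$ for identity and all-ones matrices, $\mathbb N$ for the positive integers, and $\mathcal C_q$ for the group of $q$th roots of unity.
A $q$\textbf{-Seidel matrix} is a Hermitian matrix with zero diagonal whose other entries lie in $\mathcal C_q$.
A \textbf{Butson matrix} $\operatorname{BH}(h,q)$ is a $\mathcal C_q$-matrix $H$ of order $h$ with $HH^*=hI$.
The Fourier matrix $F_h$ is a $\operatorname{BH}(h,q)$ whenever $h$ divides $q$.

Let $n>d$.
An $(n,d)$-\textbf{equiangular tight frame} (ETF) is a family of $n$ unit vectors spanning $\mathbb C^d$ whose Gram matrix is a multiple of a projection and has the form $I+S/a$, where $a>0$ and the off-diagonal entries of $S$ have modulus $1$.
These are the families that attain the Welch bound.
The matrix $S$ is the \textbf{signature matrix} of the frame.
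It has two eigenvalues $-a$ and $b$, with multiplicities $n-d$ and $d$, and the pairs $(n,d)$ and $(a,b)$ determine each other through
\begin{equation}
\label{eqn:nd}
n=ab+1,\qquad d=\frac{a(ab+1)}{a+b}.
\end{equation}
Conversely, every $q$-Seidel matrix with two eigenvalues is the signature matrix of an ETF.
The case $q=2$ is that of real ETFs, or regular two-graphs.

Following earlier work on prime $q$~\cite{BE,BPT}, Greaves and Woo~\cite{GW} found congruences for the characteristic polynomials of $q$-Seidel matrices.
They proposed these as a first step towards the following problem.

\begin{question}[Greaves and Woo]
\label{que:main}
Given $n$ and $d$, which values of $q$ admit an $(n,d)$-ETF with a $q$-Seidel signature matrix?
\end{question}

We approach Question~\ref{que:main} from the side of existence, for integer eigenvalues.
Integrality is automatic when $q\in\{2,3,4,6\}$ and $n\ne 2d$: the equation $S^2=(b-a)S+abI$ then makes $b-a$ a nonzero integer, and $b/a$ is rational.
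By \eqref{eqn:nd}, a pair $(a,b)\in\mathbb N^2$ gives an integer $d$ if and only if
\[
a+b \ \text{ divides }\ a(a^2-1).
\]
We call such a pair \textbf{feasible}.
Feasibility is symmetric in $a$ and $b$.
We say that $(a,b)$ is \textbf{realised over} $\mathcal C_q$ if some $q$-Seidel matrix has $-a$ and $b$ as its only eigenvalues.
For even $q$ this is also symmetric, since we may replace $S$ by $-S$.

The known asymptotic existence results concern particular lines in the $(a,b)$-plane.
Steiner ETFs~\cite{FMT,GS70}, together with Wilson's theorem~\cite{Wilson}, realise all large feasible pairs on the lines of integer slope through $(-1,1)$.
Tremain ETFs~\cite{FJMP} do the same for the line of slope $2$ through $(1,-1)$.
Fickus and Jasper~\cite{FJ} obtained infinitely many pairs on the lines through $(1,-1)$ of certain other integer slopes.
Most recently, Zhang and Cao~\cite{ZC} used decompositions into triangular graphs to reach the lines of half-integer slope through $(-1,1)$, under a divisibility condition that is in general stronger than feasibility.
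Our first main result treats every slope and needs no condition beyond feasibility.

\begin{theorem}
\label{thm:lines}
Let $L$ be a line in $\mathbb R^2$ that does not pass through the origin.
All but finitely many feasible pairs on $L$ are realised over $\mathcal C_q$ for some $q$ (depending on the pair).
\end{theorem}

We will see that such a line contains infinitely many feasible pairs only if it passes through $(1,-1)$ or $(-1,1)$.
Apart from the trivial cases $a=1$ and $b=1$, and up to symmetry, the pairs to be realised are therefore $(uh+1,vh-1)$ with $u$ and $v$ fixed.
Their parameters are
\begin{equation}
\label{eqn:param}
n=hN,\qquad d=\frac{(uh+1)N}{u+v},\qquad\text{where } N:=uvh+v-u,
\end{equation}
and they are feasible precisely when $u+v$ divides $u(uh+1)(uh+2)$.
Our second main result specifies values of $q$ that can be used.

\begin{theorem}
\label{thm:main}
For all $u,v\in\mathbb N$ there exists $h_0$ with the following property.
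Let $h\geqslant h_0$ be such that $(uh+1,vh-1)$ is feasible, and let $q$ be an even number for which a $\operatorname{BH}(h,q)$ exists.
Then $(uh+1,vh-1)$ is realised over $\mathcal C_q$ in each of the following cases:
\begin{itemize}
\item[(a)] $q$ is divisible by each of $1,2,\dots,u+v$;
\item[(b)] $h$ and $u+v$ are both even.
\end{itemize}
\end{theorem}

Part (a) always applies with $q=\operatorname{lcm}(1,\dots,u+v,h)$.
Part (b) allows $q=2$, and it has the following consequence.

\begin{corollary}
\label{cor:real}
Let $u,v\in\mathbb N$ be coprime, let $h$ be sufficiently large, and suppose that $(uh+1,vh-1)$ is feasible.
\begin{itemize}
\item[(a)] If $h/2$ is the order of a real Hadamard matrix, then there is a real ETF with the parameters \eqref{eqn:param}.
\item[(b)] If $h$ is a power of $2$ and $q$ is a prime power, then the pair is realised over $\mathcal C_q$ if and only if $q$ is even.
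\end{itemize}
\end{corollary}

In particular, the Hadamard conjecture implies that feasibility suffices for a real ETF for all large $h$ divisible by $8$.
Each of these real frames gives a strongly regular graph on $n-1$ vertices with restricted eigenvalues $uh/2$ and $-vh/2$.

These results do not answer Question~\ref{que:main} in full.
We have no useful bound on $h_0$, and we treat neither irrational eigenvalues nor lines through the origin, on which $n/d$ is constant.

The proofs rest on a sparse version of the problem.
Let $0\leqslant u<m$ be integers.
A $(u,m)$-\textbf{template} over $\mathcal C_q$ is a Hermitian matrix $T$ with $T^2=mT$ whose diagonal entries lie in $\{u,u+1\}$ and whose other entries lie in $\mathcal C_q\cup\{0\}$.
Its \textbf{size} is the pair $(s,r)$, where $s$ is its order and $r$ is its rank.
Denote by $\Lambda_q(u,m)$ the subgroup of $\mathbb Z^2$ generated by the sizes of all such templates.

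\begin{theorem}
\label{thm:lattice}
Let $m\geqslant 2$ and $0\leqslant u<m$.
\begin{itemize}
\item[(a)] If $q$ is divisible by each of $1,2,\dots,m$, then $\Lambda_q(u,m)=\mathbb Z^2$.
\item[(b)] If $m$ is even, then $\Lambda_2(u,m)\supseteq 4\mathbb Z\times\mathbb Z$.
\end{itemize}
\end{theorem}

The templates that are easiest to write down have orders $\binom mu$ and $\binom m{u+1}$, and on their own they would impose congruences modulo these numbers.
Theorem~\ref{thm:lattice} removes all such extra conditions, and its proof takes up most of the paper.

We proceed as follows.
Section~\ref{sec:prelims} collects background on graph decompositions and weighing matrices.
In Section~\ref{sec:templates}, we reduce Theorem~\ref{thm:main} to Theorem~\ref{thm:lattice}.
In Section~\ref{sec:blocks}, we construct templates whose rank can be changed by one, and we develop a gluing operation.
Section~\ref{sec:real} contains the proofs of the real statements and Section~\ref{sec:complex} those of the complex ones.
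Lastly, in Section~\ref{sec:76}, we settle the case $(n,d,q)=(76,19,4)$, which was left open in~\cite{GW}.

\section{Combinatorial preliminaries}
\label{sec:prelims}

In this section, we state the two external results that we need and record some small constructions.

Let $F$ be a $k$-regular graph with $k\geqslant 1$.
A graph is $F$\textbf{-divisible} if all its degrees are divisible by $k$ and its number of edges is divisible by that of $F$.

\begin{theorem}[Barber, K\"uhn, Lo, and Osthus~\cite{BKLO}]
\label{thm:BKLO}
For every such $F$ there exist $\varepsilon>0$ and $N_0$ such that every $F$-divisible graph with $N\geqslant N_0$ vertices and minimum degree at least $(1-\varepsilon)N$ is an edge-disjoint union of copies of $F$.
\end{theorem}

The \textbf{weight} of a vector is its number of nonzero entries.
A \textbf{weighing matrix} of weight $k$ is a square matrix $W$ with $WW^*=kI$ whose nonzero entries are roots of unity.

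\begin{theorem}[{Eades; see \cite[Chapter 7]{GerSeb} and \cite{Ghaderpour}}]
\label{thm:Eades}
For each $k\in\mathbb N$, there is a real weighing matrix of weight $k$ and order $4t$ for all sufficiently large $t$.
\end{theorem}

The \textbf{underlying graph} $\Gamma(M)$ of a Hermitian matrix $M$ has the row indices as vertices, with distinct $x$ and $y$ adjacent when $M_{x,y}\ne0$.
The next construction is standard; it produces, for example, the signed hypercube of~\cite{Huang}.

\begin{lemma}
\label{lem:product}
Let $W_1,\dots,W_t$ be symmetric $\{0,\pm1\}$-matrices with zero diagonal such that $W_i^2=k_iI$ and $\Gamma(W_i)$ is bipartite.
Let $D_i$ be the diagonal matrix that is $1$ on one side of $\Gamma(W_i)$ and $-1$ on the other.
Then
\[
W:=\sum_{i=1}^t D_1\otimes\dots\otimes D_{i-1}\otimes W_i\otimes I\otimes\dots\otimes I
\]
is a symmetric $\{0,\pm1\}$-matrix with $W^2=(k_1+\dots+k_t)I$, and $\Gamma(W)$ is the Cartesian product of the graphs $\Gamma(W_i)$.
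\end{lemma}
\begin{proof}
The $i$th summand is supported on the edges of the product that change the $i$th coordinate, and its square is $k_iI$.
Distinct summands anticommute because $D_iW_i=-W_iD_i$.
\end{proof}

Taking $k$ factors equal to the adjacency matrix of $K_2$, we obtain a real weighing matrix $Q_k$ of weight $k$ and order $2^k$.

\begin{remark}
\label{rem:V}
Let $\omega$ be a primitive cube root of unity and let $V$ be the circulant matrix with first row $(0,1,\omega,\omega,1)$.
This is the well-known weighing matrix of order $5$ and weight $4$ (see~\cite{BKR}).
Two distinct columns of $V$ are both nonzero in exactly three rows, and the three terms of their inner product are $1$, $\omega$, and $\omega^2$.
Hence, if $D$ is a diagonal $\{0,1\}$-matrix, the off-diagonal entries of $V^*DV$ lie in $\mathcal C_6\cup\{0\}$.
\end{remark}

\begin{lemma}
\label{lem:orders}
Let $k\in\mathbb N$.
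\begin{itemize}
\item[(a)] If $k$ is odd, then direct sums of copies of $F_k$ and $Q_k$ give weighing matrices of weight $k$ of all sufficiently large orders.
\item[(b)] There is a weighing matrix of weight $k$, with nonzero entries in $\mathcal C_{\operatorname{lcm}(3,k)}$, whose order is not divisible by $4$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds since $k$ and $2^k$ are coprime.
For (b), write $k=4^ef$ with $4\nmid f$ and take $V^{\otimes e}\otimes F_f$.
\end{proof}

\section{Templates, their underlying graphs, and inflation}
\label{sec:templates}

In this section, we show how templates give rise to ETFs.
From now on, $q$ is even unless stated otherwise.

Let $T$ be a $(u,m)$-template of size $(s,r)$ and set $v=m-u$.
A vertex $x$ of $\Gamma(T)$ is \textbf{light} if $T_{x,x}=u$ and \textbf{heavy} if $T_{x,x}=u+1$.

\begin{remark}
\label{rem:degrees}
The diagonal of the equation $T^2=mT$ shows that light vertices have degree $uv$ and heavy vertices have degree $(u+1)(v-1)$.
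Since $\operatorname{tr}T=mr$, the number of heavy vertices is $mr-us$.
Direct sums of templates are templates, and their sizes add.
\end{remark}

Our basic examples are the Laplacians of a simplex.
For $j=2$, the underlying graph below is the triangular graph used in~\cite{ZC}.

\begin{lemma}
\label{lem:simplex}
For $1\leqslant j\leqslant m$, there is a real symmetric matrix $T_j$ of order $\binom mj$ with $T_j^2=mT_j$, with diagonal entries $j$, and with all other entries in $\{0,\pm1\}$.
\end{lemma}
\begin{proof}
On the exterior algebra of $\mathbb R^m$, let $\partial$ be contraction with the all-ones vector.
Its adjoint is exterior multiplication by that vector, so $\partial^2=0$ and $\partial\partial^*+\partial^*\partial=mI$.
Let $T_j$ be the matrix of $\partial^*\partial$ in degree $j$.
Then $T_j^2=\partial^*(mI-\partial^*\partial)\partial=mT_j$.
For $j$-subsets $A$ and $B$ of $\{1,\dots,m\}$, the entry $\langle\partial e_A,\partial e_B\rangle$ is $j$ if $A=B$, is $\pm1$ if $|A\cap B|=j-1$, and is $0$ otherwise.
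\end{proof}

The last step of the next proof replaces each edge of a complete graph by a rank-one matrix made from two rows of a Butson matrix.
This is the mechanism behind Steiner ETFs~\cite{FMT,GS70}.

\begin{proposition}
\label{pro:inflate}
Let $u,v\in\mathbb N$, let $m=u+v$, and let $q_0$ be even.
For all sufficiently large $h$ the following holds.
If the pair $(n,d)$ in \eqref{eqn:param} belongs to $\Lambda_{q_0}(u,m)$, then $(uh+1,vh-1)$ is realised over $\mathcal C_q$ for every multiple $q$ of $q_0$ for which a $\operatorname{BH}(h,q)$ exists.
\end{proposition}
\begin{proof}
Set $B=\binom mu$, $B'=\binom m{u+1}$, and $M=BB'$.
The sizes of templates over $\mathcal C_{q_0}$ are closed under addition, so their residues modulo $M$ form a subgroup of $(\mathbb Z/M\mathbb Z)^2$, namely the image of $\Lambda_{q_0}(u,m)$.
Fix one template for each element of this subgroup.
This finite list is independent of $h$, and it contains a template $R$ of size $(s,r)\equiv(n,d)\pmod M$.
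Suppose that $R$ has $\lambda$ light vertices and $\eta$ heavy vertices.
By Remark~\ref{rem:degrees} and \eqref{eqn:param},
\begin{equation}
\label{eqn:counts}
\eta\equiv md-un=N \pmod M,\qquad \lambda\equiv n-N=N(h-1)\pmod M.
\end{equation}

First we decompose the complete graph $K_N$.
Place $\Gamma(R)$ on $s$ of its vertices.
By \eqref{eqn:counts}, the $N-\eta$ vertices that do not carry a heavy vertex of $R$ can be partitioned into sets of cardinality $B'$.
As $N$ is large, we can put the $\lambda$ light vertices of $R$ in different sets.
Place a copy of $\Gamma(T_{u+1})$ on each set.
The graphs placed so far are edge-disjoint, and every vertex of $K_N$ carries exactly one heavy vertex.

Let $\Delta$ be the graph of unused edges.
Since
\begin{equation}
\label{eqn:degree}
N-1=(u+1)(v-1)+uv(h-1),
\end{equation}
the graph $\Delta$ has $\lambda$ vertices of degree $uv(h-2)$, and its other vertices have degree $uv(h-1)$.
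It therefore has $uv(N(h-1)-\lambda)/2$ edges.
The graph $\Gamma(T_u)$ is $uv$-regular with $uvB/2$ edges, so $\Delta$ is $\Gamma(T_u)$-divisible by \eqref{eqn:counts}.
The complement of $\Delta$ has degrees bounded independently of $h$.
Thus, for large $h$, Theorem~\ref{thm:BKLO} decomposes $\Delta$ into copies of $\Gamma(T_u)$.

Let $T$ be the direct sum of all the templates whose graphs we have placed.
The placement maps the vertices of $\Gamma(T)$ to those of $K_N$ and is bijective on edges.
Hence there is no edge inside a fibre of this map, and there is exactly one edge between any two fibres.
Each fibre has one heavy vertex and, by \eqref{eqn:degree}, exactly $h-1$ light vertices.
Order the indices of $T$ fibre by fibre, with the heavy vertex first in each.
Then $T$ is an $N\times N$ array of $h\times h$ matrices.
Those on the diagonal equal $uI+\operatorname{diag}(1,0,\dots,0)$, and each of the others has a single nonzero entry, which lies in $\mathcal C_{q_0}$.

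Now let $H$ be a $\operatorname{BH}(h,q)$ with rows $\mathbf f_1,\dots,\mathbf f_h$, and put
\[
G:=(I_N\otimes H)^*\,T\,(I_N\otimes H).
\]
Then $G^2=mhG$.
The diagonal $h\times h$ submatrices of $G$ equal $uhI+\mathbf f_1^*\mathbf f_1$, and the others have the form $z\,\mathbf f_i^*\mathbf f_j$ with $z\in\mathcal C_{q_0}$.
Thus $G-(uh+1)I$ is a $q$-Seidel matrix.
Its eigenvalues are $-(uh+1)$ and $mh-(uh+1)=vh-1$.
\end{proof}

We finish this section by narrowing the range in which Theorem~\ref{thm:lattice} has to be proved.

\begin{remark}
\label{rem:complement}
If $T$ is a $(u,m)$-template of size $(s,r)$, then $mI-T$ is an $(m-1-u,m)$-template of size $(s,s-r)$.
The map $(s,r)\mapsto(s,s-r)$ preserves both $\mathbb Z^2$ and $4\mathbb Z\times\mathbb Z$.
For $u=0$, the zero matrix of order $1$ and the all-ones matrix of order $m$ have sizes $(1,0)$ and $(m,1)$, which generate $\mathbb Z^2$.
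Hence, in Theorem~\ref{thm:lattice}, we may assume that
\[
u\geqslant 1\quad\text{and}\quad m\geqslant 2u+1.
\]
Note also that, when $m=2u+1$, the group $\Lambda_q(u,m)$ is itself invariant under $(s,r)\mapsto(s,s-r)$.
\end{remark}

\section{Blocks, gluing, and completion}
\label{sec:blocks}

In this section, we build templates as Gram matrices.
Fix $u\geqslant1$.
A \textbf{block} is a matrix $X$ with entries in $\mathcal C_q\cup\{0\}$ such that
\begin{itemize}
\item[(i)] the rows of $X$ are nonzero and pairwise orthogonal;
\item[(ii)] every column has weight $u$ or $u+1$;
\item[(iii)] the inner product of any two distinct columns lies in $\mathcal C_q\cup\{0\}$.
\end{itemize}
A block with $s$ columns and $r$ rows has \textbf{size} $(s,r)$.
It is $k$\textbf{-uniform} if all its rows have weight $k$.
If $X$ is $m$-uniform, then $XX^*=mI$, so $X^*X$ is a $(u,m)$-template of the same size as $X$.
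Direct sums of blocks are blocks, and so are weighing matrices over $\mathcal C_q$ of weight $u$ or $u+1$.

The key construction gives uniform blocks whose number of rows can be varied while the number of columns stays fixed.

\begin{proposition}
\label{pro:circle}
\leavevmode
\begin{itemize}
\item[(a)] For each even $l\geqslant u+1$, there exists $\sigma\in\mathbb N$ such that a real $l$-uniform block of size $(l\sigma,r)$ exists for every integer $r$ with $u\sigma\leqslant r\leqslant(u+1)\sigma$.
\item[(b)] For each $l\geqslant u$, there exists a real $l$-uniform block.
\end{itemize}
\end{proposition}
\begin{proof}
Let $l=2k$ be any positive even number and write $\mathbb Z_l=\mathbb Z/l\mathbb Z$.
We first construct a weighing matrix of weight $l$, together with a labelling of its vertices by $\mathbb Z_l$, such that each vertex has exactly one neighbour with each label.

The maps $z\mapsto-z$ and $z\mapsto z+k$ generate a group whose orbits on $\mathbb Z_l$ have cardinality $2$ or $4$.
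To each orbit $O$ we attach a symmetric matrix $W_O$ and a labelling $\theta_O$.

If $O=\{\beta,\beta+k\}$, let $W_O$ be the adjacency matrix of a $4$-cycle with one edge given the sign $-1$.
Label the vertices $0,\beta,k,\beta+k$ in cyclic order.

If $O=\{\pm\alpha,\pm\alpha+k\}$ has four elements, then $l\geqslant6$, because $\{0,k\}$ is another orbit.
Take the vertex set $\mathbb Z_l\times\{0,1\}$, join $(t,\epsilon)$ to both $(t+1,0)$ and $(t+1,1)$ by edges of sign $(-1)^\epsilon$, and set $\theta_O(t,\epsilon)=\alpha t+k\epsilon$.
This signed graph is a toral tessellation of McKee and Smyth~\cite{MS}.
Call $(t,0)$ and $(t,1)$ \textbf{twins}.
They have four common neighbours.
The two with first coordinate $t+1$ each contribute $-1$ to the inner product of the twin columns, and the two with first coordinate $t-1$ each contribute $1$.
Any other two distinct vertices have either no common neighbour, or two common neighbours with opposite contributions.

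In both cases $\Gamma(W_O)$ is bipartite and $W_O^2=|O|I$.
Moreover, as $y$ runs through the neighbours of a vertex $x$, the difference $\theta_O(y)-\theta_O(x)$ runs once through $O$.
Apply Lemma~\ref{lem:product} to the matrices $W_O$ to obtain $W$ with $W^2=lI$.
Let the label $\theta(x)$ of a vertex of the product be the sum of the labels of its coordinates.
Since the orbits partition $\mathbb Z_l$, every vertex has exactly one neighbour with each label.
By double counting, all labels occur equally often, say $\sigma$ times, and $W$ has order $l\sigma$.

Now suppose that $l\geqslant u+1$.
Let $E$ be any set of vertices with
\[
\theta^{-1}(\{0,\dots,u-1\})\subseteq E\subseteq\theta^{-1}(\{0,\dots,u\}),
\]
and let $X$ consist of the rows of $W$ indexed by $E$.
These rows are orthogonal and have weight $l$.
For each vertex $x$, the neighbours of $x$ in $E$ are precisely the neighbours whose labels lie in $A_x$, where $A_x$ is either $\{0,\dots,u-1\}$ or $\{0,\dots,u\}$.
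This gives (ii).

For (iii), let $x\ne x'$.
The inner product of the corresponding columns of $X$ is the sum of $W_{y,x}W_{y,x'}$ over the common neighbours $y$ of $x$ and $x'$ that lie in $E$.
The sum over all common neighbours is $0$.
Hence the inner product lies in $\{0,\pm1\}$ whenever there are at most two common neighbours.
In the Cartesian product, there are more than two only if $x$ and $x'$ differ in a single coordinate and are twins in that coordinate.
In that case, the common neighbours form a pair $P_+$ whose members contribute $1$ and a pair $P_-$ whose members contribute $-1$.
The two labels in each pair differ by $k$.
If $|A_x|\leqslant k$, then each pair has at most one member in $E$; if $|A_x|\geqslant k$, then each has at least one.
Either way, $|P_+\cap E|-|P_-\cap E|\in\{0,\pm1\}$.
Thus $X$ is a block of size $(l\sigma,|E|)$, which proves (a).

For (b), the matrix $Q_u$ covers $l=u$, so it remains to treat odd $l\geqslant u+1$.
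Carry out the construction of $W$ for the even number $l-1\geqslant u$, but include one more factor $K_2$ with both vertices labelled $0$.
The resulting matrix has weight $l$.
Keep the rows with labels in $\{0,\dots,u-1\}$.
Each vertex has gained one neighbour, so each column has weight $u$ or $u+1$.
The verification of (iii) is unchanged.
\end{proof}

\begin{corollary}
\label{cor:01}
If $m\geqslant u+1$ is even, then $(0,1)\in\Lambda_2(u,m)$.
\end{corollary}

Next we show that blocks can be joined along their rows, so that row weights add.

\begin{lemma}
\label{lem:glue}
Let $X,Y_1,\dots,Y_e$ be blocks, each a direct sum of blocks with at most $K$ rows.
Suppose that the rows of $X$ are partitioned into sets $A_1,\dots,A_e$, where $Y_j$ has $|A_j|$ rows and $|A_j|>2K^2$.
Then there is a block
\[
\begin{pmatrix}X&\widetilde Y_1&\cdots&\widetilde Y_e\end{pmatrix},
\]
where $\widetilde Y_j$ has the rows of $Y_j$, in some order, in the positions $A_j$, and is zero elsewhere.
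\end{lemma}
\begin{proof}
Conditions (i) and (ii) hold for any ordering.
Condition (iii) can fail only for a column of $X$ and a column of some $\widetilde Y_j$, and it holds if their supports share at most one row.

A bijection from $A_j$ to the rows of $Y_j$ defines a bipartite multigraph.
Its vertices are the summands of $X$ and of $Y_j$, and each element of $A_j$ gives an edge from its own summand to the summand of its image.
All degrees are at most $K$.
It suffices to find a bijection for which there are no parallel edges.
Choose one that minimises the number of pairs of parallel edges, and suppose that an edge $xy$ is parallel to another.
At most $K^2$ edges have an end adjacent to $x$, and at most $K^2$ have an end adjacent to $y$.
Hence there is an edge $x'y'$, with $x'$ on the same side as $x$, such that neither $xy'$ nor $x'y$ is an edge.
Exchanging two values of the bijection replaces $xy$ and $x'y'$ by $xy'$ and $x'y$.
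This reduces the number of parallel pairs, a contradiction.
\end{proof}

We call the operation in Lemma~\ref{lem:glue} \textbf{gluing}.
Together with Proposition~\ref{pro:circle}, it lets a block contribute to $\Lambda_q(u,m)$ even when its rows have weight less than $m$.

\begin{lemma}
\label{lem:complete}
Let $X$ be a block of size $(s,r)$.
Suppose that, for each row weight $k$ of $X$, the number $m-k$ is even and at least $u+1$.
Then $(s,r)\in\Lambda_q(u,m)$.
\end{lemma}
\begin{proof}
Let $t$ be a large integer.
For each row weight $k$ of $X$, let $r_k$ be the number of rows of that weight, let $\sigma_k$ be given by Proposition~\ref{pro:circle} (a) for $l=m-k$, and put $c_k=\lfloor tr_k/(u\sigma_k)\rfloor$.
Since $c_k$ grows with $t$, we may assume that
\[
c_ku\sigma_k\leqslant tr_k<(t+1)r_k<(c_k+1)u\sigma_k+r_k\leqslant c_k(u+1)\sigma_k.
\]
Direct sums of $c_k$ blocks from that proposition therefore give $(m-k)$-uniform blocks $Y_k$ and $Y_k'$ with $tr_k$ and $(t+1)r_k$ rows, respectively, and with the same number of columns.
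The summands have boundedly many rows, so Lemma~\ref{lem:glue} applies for large $t$.

Take the direct sum of $t$ copies of $X$ and glue each $Y_k$ to its rows of weight $k$.
Do the same with $t+1$ copies of $X$ and the blocks $Y_k'$.
We obtain $m$-uniform blocks of sizes $(ts+s',tr)$ and $((t+1)s+s',(t+1)r)$ for some $s'$.
The difference of these sizes is $(s,r)$.
\end{proof}

\section{The real case}
\label{sec:real}

In this section, we prove the statements that need only real templates.

\begin{proof}[Proof of Theorem~\ref{thm:lattice} (b)]
By Remark~\ref{rem:complement} and since $m$ is even, we may assume that $u\geqslant1$ and $m\geqslant2u+2$.
Let $k$ be the even member of $\{u,u+1\}$.
Then $m-k$ is even and at least $u+1$.
By Theorem~\ref{thm:Eades}, there are real weighing matrices of weight $k$ and of orders $4t$ and $4t+4$ for some $t$.
Applying Lemma~\ref{lem:complete} to both, with $q=2$, gives $(4,4)\in\Lambda_2(u,m)$.
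Corollary~\ref{cor:01} gives $(0,1)\in\Lambda_2(u,m)$, and these two vectors generate $4\mathbb Z\times\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (b)]
Both $h$ and $N=uvh+v-u$ are even, so $4$ divides $n$.
Feasibility means that $d$ is an integer.
Thus $(n,d)\in\Lambda_2(u,u+v)$, and Proposition~\ref{pro:inflate} applies with $q_0=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
For (a), note that $h/2$ is even, and apply Theorem~\ref{thm:main} (b) to $(2u,2v,h/2)$ with $q=2$.

Part (a) and the Sylvester Hadamard matrices give sufficiency in (b).
For necessity, we use the simplest of the congruences studied in~\cite{GW}.
Let $q$ be a power of a prime $p$, possibly odd, let $\zeta$ generate $\mathcal C_q$, and let $S$ realise the pair over $\mathcal C_q$.
We have $S+I\equiv J$ modulo $1-\zeta$, and $(1-\zeta)\mathbb Z[\zeta]\cap\mathbb Z=p\mathbb Z$.
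Comparing characteristic polynomials gives
\[
(x+uh)^{n-d}(x-vh)^d\equiv x^{n-1}(x-n)\pmod p.
\]
For large $h$, both $d$ and $n-d$ are at least $2$, whereas $0$ is the only multiple root of the right-hand side.
Thus $p$ divides $\gcd(uh,vh)=h$, and so $p=2$.
\end{proof}

\section{Fourier matrices and templates of odd order}
\label{sec:complex}

In this section, we prove part (a) of Theorems~\ref{thm:lattice} and~\ref{thm:main} and deduce Theorem~\ref{thm:lines}.
Until Theorem~\ref{thm:lattice} is proved, we assume that $u\geqslant1$, that $m\geqslant2u+1$, and that $q$ is divisible by each of $1,\dots,m$.
Since $m\geqslant u+2\geqslant3$, the group $\mathcal C_q$ contains $\mathcal C_6$ and the entries of $F_k$ for all $k\leqslant u+2$.

Denote by $F_k^-$ the matrix obtained from $F_k$ by deleting its all-ones row.
Its columns have weight $k-1$ and pairwise inner products $-1$.
Hence, for $k\in\{u+1,u+2\}$, it is a $k$-uniform block of size $(k,k-1)$.

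When $m$ is even, Lemma~\ref{lem:complete} accepts only rows of even weight.
The blocks $F_k$, $F_k^-$, and $Q_k$ with $k$ even all have an even number of columns, so we need one more construction.

\begin{lemma}
\label{lem:oddblock}
Suppose that $u$ is odd.
There is a block with an odd number of columns whose row weights are all divisible by $4$ and at most $u+3$.
\end{lemma}
\begin{proof}
Write $u=4w+i$ with $w\geqslant0$ and $i\in\{1,3\}$.
By Lemma~\ref{lem:orders} (b), there is a weighing matrix $W$ of weight $w+1$ whose order $g$ is $g'$ or $2g'$, with $g'$ odd.
Let $C=F_w$ if $w$ is odd and $C=F_{w+1}^-$ if $w$ is even.
(For $w=0$, the matrix $C$ has one column and no rows.)
Then $C$ has an odd number $c$ of columns, each of weight $w$, and its rows are orthogonal of weight $w$ or $w+1$.

Let $P=\mathbb Z_c^5\times\mathbb Z_{3g'}$, a set of odd cardinality at least $g$.
We define a matrix $Z$, with columns indexed by $P\times\{1,\dots,5\}$, as a direct sum of copies of $W$ and $C$.
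For $p\in P$, call $\{p\}\times\{1,\dots,5\}$ a \textbf{cell}.
\begin{itemize}
\item Fix an ordering of $P$ and list the columns $P\times\{1\},\dots,P\times\{i+1\}$ in turn, each in that ordering.
As $i+1$ is even, $g$ divides the length of this list.
Cut the list into consecutive runs of length $g$ and put a copy of $W$ on each run.
\item For each $j>i+1$, partition $P\times\{j\}$ into sets of $c$ columns whose elements of $P$ differ only in the $j$th coordinate.
Put a copy of $C$ on each of these sets.
\end{itemize}
No summand uses two columns from the same cell; for the copies of $W$ this holds because $g\leqslant|P|$.
Two distinct cells meet at most one common copy of $C$, and the columns of $W$ are orthogonal.
Consequently, the $5\times5$ submatrix of $Z^*Z$ on a cell is $wI+D$, where $D$ is diagonal with $i+1$ ones followed by zeros.
The submatrix between two distinct cells has at most one nonzero entry, which is $-1$.

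Put $X=Z(I_{|P|}\otimes V)$, with $V$ as in Remark~\ref{rem:V}.
It has $5|P|$ columns, which is an odd number.
Each row of $Z$ meets each cell at most once, so the entries of $X$ lie in $\mathcal C_q\cup\{0\}$.
Since $XX^*=4ZZ^*$, the rows of $X$ are orthogonal, and their weights are $4w$ or $4w+4\leqslant u+3$.

The submatrix of $X^*X$ on a cell is $4wI+V^*DV$.
Each column of $V$ has exactly one zero, so the diagonal entries are $4w+i=u$ or $u+1$.
The other entries lie in $\mathcal C_6\cup\{0\}$ by Remark~\ref{rem:V}.
Between two distinct cells, each entry of $X^*X$ is $0$ or of the form $-\overline{V_{j,\alpha}}V_{j,\beta}$.
Thus $X$ is a block.
\end{proof}

We now have all the ingredients for the remaining proofs.

\begin{proof}[Proof of Theorem~\ref{thm:lattice} (a)]
By Remark~\ref{rem:complement}, the assumptions of this section lose no generality.
Write $\Lambda=\Lambda_q(u,m)$.
We split into three cases.

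First suppose that $u$ and $m$ are both odd.
Then $m-u$ is even and at least $u+1$.
By Lemma~\ref{lem:orders} (a), there are weighing matrices of weight $u$ of two consecutive orders, so Lemma~\ref{lem:complete} gives $(1,1)\in\Lambda$.
If $m=2u+1$, then $(1,0)\in\Lambda$ by Remark~\ref{rem:complement}.
Otherwise $m\geqslant2u+3$, and Lemma~\ref{lem:complete} applied to $F_{u+2}^-$ gives $(u+2,u+1)\in\Lambda$.
In both cases $\Lambda=\mathbb Z^2$.

Next suppose that $u$ is even.
Since $m-u-1\geqslant u$, Proposition~\ref{pro:circle} (b) provides an $(m-u-1)$-uniform block.
Let $Y$ be the direct sum of a large number of copies of it, and let $(s,r)$ be the size of $Y$.
By Lemma~\ref{lem:orders} (a), there are direct sums $X_1$ and $X_2$ of copies of $F_{u+1}$ and $Q_{u+1}$ of orders $r$ and $r-u$.
The $(u+1)$-uniform blocks $X_1$ and $X_2\oplus F_{u+1}^-$ have sizes $(r,r)$ and $(r+1,r)$.
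Gluing $Y$ to each of them gives $m$-uniform blocks of sizes $(s+r,r)$ and $(s+r+1,r)$.
Hence $(1,0)\in\Lambda$, and it remains to find an element of $\Lambda$ with second coordinate $1$.
If $m$ is even, use Corollary~\ref{cor:01}.
If $m=2u+1$, Remark~\ref{rem:complement} turns $(1,0)$ into $(1,1)$.
If $m\geqslant2u+3$ is odd, Lemma~\ref{lem:complete} applies to both $F_{u+1}$ and $F_{u+1}^-$, whose sizes differ by $(0,1)$.

Finally, suppose that $u$ is odd and $m$ is even, so that $m\geqslant2u+2$.
Corollary~\ref{cor:01} gives $(0,1)\in\Lambda$, and Lemma~\ref{lem:complete} applied to $Q_{u+1}$ gives $(2^{u+1},2^{u+1})\in\Lambda$.
It remains to find an element of $\Lambda$ with odd first coordinate.
If $m\geqslant2u+4$, apply Lemma~\ref{lem:complete} to the block of Lemma~\ref{lem:oddblock}.
If $m=2u+2$, take a large odd $t$.
The direct sum of $ut$ copies of $F_{u+2}^-$ and the direct sum of $(u+1)t$ copies of $F_u$ both have $u(u+1)t$ rows.
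Gluing them gives an $m$-uniform block with $ut(2u+3)$ columns, and this number is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (a)]
Let $q_0=\operatorname{lcm}(1,\dots,u+v)$.
By feasibility and Theorem~\ref{thm:lattice} (a), we have $(n,d)\in\mathbb Z^2=\Lambda_{q_0}(u,u+v)$.
Now apply Proposition~\ref{pro:inflate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
We may assume that $L$ contains infinitely many feasible pairs.
If $a$ is constant on $L$, then $a(a^2-1)$ has arbitrarily large divisors, so $a=1$.
Every pair $(1,b)$ is realised by the matrix $J-I$ of order $b+1$.
The case of constant $b$ is symmetric.

Otherwise, $L$ has direction $(u,v)$ for some coprime $u,v\in\mathbb N$, and $c:=va-ub$ is constant on $L$.
We have $c\ne0$ because $L$ misses the origin.
With $m=u+v$, we have $ma=u(a+b)+c$, and hence
\[
m^3a(a^2-1)\equiv c(c^2-m^2)\pmod{a+b}.
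\]
Thus $c(c^2-m^2)$ has arbitrarily large divisors, which forces $c=\pm m$.
Interchanging $a$ and $b$ if necessary, we may assume that $c=m$, that is, $v(a-1)=u(b+1)$.
The integer points of $L$ are then the pairs $(uh+1,vh-1)$ with $h\in\mathbb Z$.
Apply Theorem~\ref{thm:main} (a) with $q=\operatorname{lcm}(1,\dots,m,h)$ and the Butson matrix $F_h$.
\end{proof}

\section{Hyperovals and fourth roots of unity}
\label{sec:76}

There is no real $(76,19)$-ETF~\cite{AM}, but Fickus, Mixon, and Jasper~\cite{FMJ} constructed one over $\mathcal C_6$ from a hyperoval.
Greaves and Woo~\cite{GW} recorded the case $q=4$ as open.
Our asymptotic results say nothing about such small parameters.
However, this case is settled by using a different Butson matrix in the construction of~\cite{FMJ}, which we recall for completeness.

\begin{proposition}
There is a $(76,19)$-ETF whose signature matrix is a $4$-Seidel matrix.
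\end{proposition}
\begin{proof}
If $C$ is a symmetric conference matrix of order $6$, then $C+\sqrt{-1}\,I$ is a $\operatorname{BH}(6,4)$.
Scale its columns so that the first row is all ones, and delete that row to obtain a $5\times6$ matrix $A$.
In the same way, obtain a $3\times4$ matrix $A'$ from a real Hadamard matrix of order $4$.

Let $O$ be a hyperoval in the projective plane of order $4$ and fix $p\in O$.
Of the sixteen lines that miss $p$, six are disjoint from $O$ and ten meet $O$ in two points.
Define a $20\times76$ matrix $X$ with rows indexed by the points other than $p$.
A line disjoint from $O$ contributes six columns, which carry $A$ on its five points.
Each of the other ten lines contributes four columns, which carry $A'$ on its three points outside $O$ and the rows $(1,1,1,1)$ and $-(1,1,1,1)$ on its two points in $O$.
All other entries are $0$.

Each column has weight $5$.
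Two columns from the same line have inner product $\pm1$, and the supports of columns from different lines share exactly one row.
Thus $X^*X-5I$ is a $4$-Seidel matrix.
Each point outside $O$ lies on two of our lines of each kind, and each point of $O\setminus\{p\}$ lies on four of the second kind.
It follows that $XX^*=20I_{15}\oplus(20I_5-4J_5)$, which is $20$ times a projection of rank $19$.
Hence $X^*X-5I$ has eigenvalues $-5$ and $15$, the latter with multiplicity $19$.
\end{proof}

\end{document}
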